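\documentclass[11pt,a4paper,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Rn}{{\mathbb R}^n}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\D}{{\rm d}}
\newcommand{\Val}{{\rm Val}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{{\rm det}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Increasing valuations, mixed volumes, and balanced fans}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\thefootnote}{{}}
\footnote{2020 {\em Mathematics Subject Classification.} Primary 52B45, 52A39; Secondary 15A15, 14T15

{\em Key words and phrases.} Increasing valuation, mixed volume, mixed discriminant, characterization, balanced fan, stationary varifold}

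\section{Introduction}

Monotonicity is a strong condition on functions of mixed volume type. Together with additivity and a vanishing condition, it determines the mixed volume of centrally symmetric convex bodies (Milman and Schneider \cite{MS11}) and the mixed discriminant (Florentin, Milman and Schneider \cite{FMS16}), up to a factor. In both results all $n$ arguments vary. If $n-k$ arguments of the mixed volume are kept fixed, one obtains a valuation
\begin{equation}\label{mv}
K\mapsto V(K,\dots,K,C_1,\dots,C_{n-k})
\end{equation}
which is translation invariant, homogeneous of degree $k$, and increasing under inclusion. The corresponding characterization problem is to describe all increasing translation invariant valuations.

Such valuations are continuous \cite{McM77}, and their homogeneous components are again increasing \cite{BF11}. In degree $1$ and in degree $n-1$ they are mixed volumes, by theorems of Firey \cite{Fir76} and McMullen \cite{McM90}. This settles the problem for $n\le 3$. For $2\le k\le n-2$, Bernig and Fu \cite{BF11} determined the unitarily invariant increasing valuations, and Dang and Xiao \cite{DX21} studied the cone generated by the mixed volumes, but no general description seems to be known. If the order is disregarded, there is Alesker's solution \cite{Ale01} of McMullen's conjecture: the linear combinations of the valuations (\ref{mv}) are dense among the continuous translation invariant valuations of degree $k$.

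We prove a version of this density theorem which respects the order. The first guess, that every increasing valuation is a limit of nonnegative combinations of mixed volumes, is false for every $k$ with $2\le k\le n-2$. The right generators come from balanced polyhedral fans with nonnegative weights. In degree two their limits are all increasing valuations, which completes the description for $n=4$. In every degree, their limits are exactly the valuations which share with the volume all its monotonicity properties under Minkowski addition. This is Theorem 2 below.

The measures that we use are spherical counterparts of Lagerberg's closed positive supercurrents \cite{Lag12}, and balanced fans are tropical cycles with real slopes and weights. Theorem 2 is thus a real analogue of Demailly's conjecture on the approximation of closed strongly positive currents by effective cycles. In complex geometry that conjecture was disproved by Babaee and Huh \cite{BH17}; see also \cite{AB19}. Our negative result on mixed volumes follows their strategy. The distinction between weak and strong positivity, which appears in Lemma 5(c), is likewise familiar from complex analysis \cite{HK74}. The main new ingredient is a way of moving weight from one subspace to a nearby one at small cost, which allows us to cancel the negative weights in a signed approximation.

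\section{Statement of the results}

Let $B^n$ be the unit ball and $\Sp$ the unit sphere of $\Rn$. Throughout,
$$2\le k\le n-1,\qquad r=k-1 .$$
By $\Val_k$ we denote the space of continuous, translation invariant real valuations on the convex bodies of $\Rn$ that are homogeneous of degree $k$. Limits in $\Val_k$ refer to the norm $\sup\{|\varphi(K)|:K\subset B^n\}$. Each $\varphi\in\Val_k$ is the diagonal of a unique symmetric, Minkowski multilinear function $\varphi(K_1,\dots,K_k)$; see \cite{McM77}. We identify $K$ with its support function $h_K$ and extend this function to differences of support functions, which include all $C^2$ functions on $\Sp$. An argument repeated $j$ times is marked by $[j]$. For the standard facts on convex bodies we refer to \cite{Sch14}.

Unless stated otherwise, a function $f$ on $\Sp$ is extended so as to be positively homogeneous of degree one. Its Hessian at $u\in\Sp$, regarded as a quadratic form on $u^\perp$, is denoted by $Q_f(u)$. A convex body $K$ is called {\em smooth} if $h_K\in C^\infty(\Sp)$ and $Q_K$ is everywhere positive definite. On the flag manifold
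$$\cF=\{(u,L): L\in G(n,k),\ u\in\Sp\cap L\}$$
we define
$$\Delta_f(u,L)=\det\big(Q_f(u)\,|\,L\cap u^\perp\big).$$
For smooth $K$, the number $\Delta_K(u,L)$ is the product of the principal radii of curvature at $u$ of the projection of $K$ to $L$. We say that a finite signed measure $\mu$ on $\cF$ {\em represents} $\varphi\in\Val_k$ if
\begin{equation}\label{rep}
\varphi(f,h[r])=\int_{\cF} f(u)\,\Delta_h(u,L)\,\D\mu(u,L)\qquad\mbox{for all } f,h\in C^\infty(\Sp).
\end{equation}

A {\em weighted $k$-fan} is a finite complex of polyhedral cones in $\Rn$ together with a real weight $w_C$ for each of its $k$-dimensional cones $C$. No rationality is assumed. The fan is {\em balanced} if
$$\sum_{C\supset C'}w_C\,n(C,C')=0$$
for each of its $(k-1)$-dimensional cones $C'$, where $n(C,C')\in{\rm lin}\,C$ is the outer unit normal of $C$ at $C'$. These are the Minkowski weights of \cite{McM96,FS97}. Let $[C]$ be the image of the Hausdorff measure $\cH^{r}$ on $C\cap\Sp$ under the map $u\mapsto(u,{\rm lin}\,C)$.

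\begin{proposition}
For every balanced $k$-fan with nonnegative weights, the measure $\sum_Cw_C[C]$ represents a unique valuation in $\Val_k$, and this valuation is increasing.
\end{proposition}

We call it a {\em fan valuation}. Further, we call $\varphi\in\Val_k$ {\em completely increasing} if, for all smooth convex bodies $M_1,\dots,M_m$ and all real numbers $c_1,\dots,c_m$,
$$K\mapsto\sum_{i}c_i\,{\rm vol}(K+M_i)\ \mbox{ is increasing}\quad\Longrightarrow\quad K\mapsto\sum_{i}c_i\,\varphi(K+M_i)\ \mbox{ is increasing}.$$
Taking $m=1$ and for $M_1$ a small ball, we see that such a valuation is increasing. The valuation on the right is the Bernig--Fu convolution \cite{BF06} of $\varphi$ with the valuation on the left.

\begin{theorem}
For $\varphi\in\Val_k$, the following conditions are equivalent:\\[1mm]
{\rm (a)} $\varphi$ is a limit of fan valuations,\\[1mm]
{\rm (b)} $\varphi$ is represented by a nonnegative measure,\\[1mm]
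{\rm (c)} $\varphi$ is completely increasing.\\[1mm]
If $k=2$ or $k=n-1$, they hold if and only if $\varphi$ is increasing.
\end{theorem}

For $k=2$ the result takes an explicit form. A flag is then given by a point $u\in\Sp$ and a pair $\pm\xi$ of unit tangent vectors at $u$. A finite measure $\mu\ge 0$ on $\cF$ is a {\em stationary varifold} if $\int\langle\nabla_\xi X,\xi\rangle\,\D\mu=0$ for all smooth tangent vector fields $X$ on $\Sp$. A balanced $2$-fan with nonnegative weights intersects $\Sp$ in a {\em geodesic net}, a graph of great circle arcs $e$ whose tensions $w_e$ are in equilibrium at every vertex.

\begin{corollary}
A valuation $\varphi\in\Val_2$ is increasing if and only if there is a stationary varifold $\mu$ with
\begin{equation}\label{two}
\varphi(K)=\int\big(h_K(u)^2-\partial_\xi h_K(u)^2\big)\,\D\mu(u,\xi)
\end{equation}
for all smooth $K$, and every stationary varifold occurs in this way. The increasing valuations in $\Val_2$ are exactly the limits of the valuations $K\mapsto\sum_ew_e\int_e\big(h_K^2-(h_K')^2\big)$ given by geodesic nets.
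\end{corollary}

In view of the results quoted in the introduction, the increasing translation invariant valuations in $\R^4$ are therefore precisely the sums of a constant, a mixed volume of degree one, a valuation (\ref{two}), a mixed volume of degree three, and a nonnegative multiple of the volume.

Our last theorem shows that fans cannot be replaced by mixed volumes, and that condition (c) cannot be replaced by monotonicity in the remaining degrees. Let ${\mathcal V}_k\subset\Val_k$ be the closed convex cone generated by the mixed volumes (\ref{mv}). Let ${\mathcal T}_k$ be the cone described in Theorem 2, and let ${\mathcal I}_k$ be the cone of increasing valuations in $\Val_k$.

\begin{theorem}
We have ${\mathcal V}_k\subset{\mathcal T}_k\subset{\mathcal I}_k$. The first inclusion is strict if and only if $2\le k\le n-2$. The second is strict if and only if $3\le k\le n-2$.
\end{theorem}

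For $3\le k\le n-2$ we do not obtain generators of the larger cone ${\mathcal I}_k$, but we shall see that each of its elements is represented by a signed measure.

\section{Representing measures and mixed discriminants}

For a smooth probability density $\theta$ on ${\rm SO}(n)$, we write $\theta*$ for the $\theta$-average of the rotated images of a function, a measure or a valuation. Replacing $h_K$ by $\theta*h_K+\eps$, we can approximate convex bodies by smooth ones while preserving inclusions. By differentiating along $(1-t)K+tK'$ we obtain the following criterion. A continuous translation invariant valuation is increasing if and only if its derivative at every smooth body $K$, in every smooth direction $f\ge0$, is nonnegative. For $\varphi\in\Val_k$ this derivative is $k\varphi(f,K[r])$.

If $\varphi\in{\mathcal I}_k$ and $K\subset B^n$, the polynomial $t\mapsto\varphi(K+tB^n)$ lies between $0$ and $3^k\varphi(B^n)$ on $[0,2]$. Hence $\varphi$ is Lipschitz on the convex bodies in $B^n$, with constant $C_k\varphi(B^n)$. By the Arzel\`a--Ascoli theorem, the set $\{\varphi\in{\mathcal I}_k:\varphi(B^n)=1\}$ is compact. For the same reason, a sequence in ${\mathcal I}_k$ converges as soon as it converges at all smooth bodies.

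\begin{proof}[Proof of Proposition 1]
Let $D$ denote the mixed discriminant. Given a finite measure $\mu\ge 0$ on $\cF$, we write $E=L\cap u^\perp$ and put
$$\Phi(f_0,\dots,f_r)=\int f_0\,D(Q_{f_1}|E,\dots,Q_{f_r}|E)\,\D\mu$$
for smooth $f_i$. We first show: {\em if $\Phi$ is symmetric, then $\mu$ represents an increasing valuation.}

On smooth bodies, $\Phi$ is increasing in the first variable, hence in each variable. It vanishes if one argument is linear. For smooth $K_i\subset RB^n$ we have
$$|\Phi(f_0,K_1,\dots,K_r)|\le\|f_0\|_\infty\,\Phi(1,K_1,\dots,K_r)\le\|f_0\|_\infty R^r\mu(\cF).$$
So $\Phi$ extends continuously to all convex bodies. Its diagonal $\varphi$ is increasing and translation invariant.

Suppose that $K\cup K'$ is convex, with support function $h$, and put $f=h-h_K$, $g=h-h_{K'}$. Then $f,g\ge0$, $fg=0$ and $h_{K\cap K'}=h-f-g$. If $f_0$ is smooth with compact support in $\{f>0\}$, then $\theta*g$ vanishes near this support whenever $\theta$ is supported close to the identity. Hence $\Phi(f_0,g,\dots)=0$. Since $f$ is a uniform limit of such functions, $\Phi(f,g,\dots)=0$. Multilinear expansion now gives $\varphi(K\cup K')+\varphi(K\cap K')=\varphi(K)+\varphi(K')$.

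It remains to show that $\Phi$ is symmetric for $\mu=\sum w_C[C]$. It suffices to interchange $f_0$ and $f_1$, and by polarization we may assume that $f_2=\dots=f_r=h$. The cofactor tensor $T$ of $Q_h|E$ is divergence free on the sphere $\Sp\cap{\rm lin}\,C$ (see \cite{CY76}; for $r=1$ it equals $1$). With $X=f_0\nabla f_1-f_1\nabla f_0$, the divergence theorem gives
$$\Phi(f_0,f_1,h,\dots)-\Phi(f_1,f_0,h,\dots)=\frac1r\sum_{C'}\sum_{C\supset C'}w_C\int_{C'\cap\Sp}T\big(X,n(C,C')\big)\,\D\cH^{r-1}.$$
If $e_1,\dots,e_{r-1}$ is an orthonormal basis of $u^\perp\cap{\rm lin}\,C'$, the integrand equals
$$\big\langle Q_he_1\wedge\dots\wedge Q_he_{r-1}\wedge X,\ e_1\wedge\dots\wedge e_{r-1}\wedge n(C,C')\big\rangle .$$
This depends on $C$ only through $n(C,C')$, and linearly. Since the fan is balanced, the inner sum vanishes.
\end{proof}

We turn to the linear algebra. Let $U$ be a Euclidean space of dimension $n-1$, and let $1\le j\le n-2$. For a quadratic form $A$ on $U$, let $\dt_A$ be the function $E\mapsto\det(A|E)$ on the $j$-dimensional subspaces of $U$. Let $\cQ_j(U)$ be the linear span of these functions, and let $\cP_j(U)$ be the convex cone generated by those with $A\ge0$. If the form $B$ has eigenvalues $\beta_i$ and orthonormal eigenvectors $e_i$, and if $E_I={\rm lin}\{e_i:i\in I\}$, then expansion of $\det(tA+B)$ gives
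\begin{equation}\label{md}
\binom{n-1}{j}D(A[j],B[n-1-j])=\sum_{|I|=j}\dt_A(E_I)\prod_{i\notin I}\beta_i .
\end{equation}
Part (a) of the next lemma is a relative of the theorem of \cite{FMS16}, in which the number of arguments is smaller than the dimension. As there, the decisive property is invariance under shears.

\begin{lemma}
{\rm (a)} Let $q$ be a function on the $j$-dimensional subspaces of $U$. Suppose that for each $(j+1)$-dimensional subspace $U'$, the function $\nu\mapsto q(U'\cap\nu^\perp)$ on the unit sphere of $U'$ is the restriction of a quadratic form. Then $q\in\cQ_j(U)$.\\[1mm]
{\rm (b)} The cone $\cP_j(U)$ is closed and has the constant $1$ as an interior point in $\cQ_j(U)$.\\[1mm]
{\rm (c)} It contains all nonnegative functions in $\cQ_j(U)$ if and only if $j\in\{1,n-2\}$.
\end{lemma}

\begin{proof}
Let $\vec E$ be a unit $j$-vector spanning $E$. For a simple unit $j$-vector $\eta$ put $p_\eta(E)=\langle\vec E,\eta\rangle^2$. This is $\dt_A$ for the orthogonal projection $A$ to the span of $\eta$. By the Cauchy--Binet formula, the $p_\eta$ span $\cQ_j(U)$ and generate $\cP_j(U)$. Every quadratic form $\langle B,\vec E\otimes\vec E\rangle$ in $\vec E$ belongs to $\cQ_j(U)$, since $B$ may be replaced by its orthogonal projection to the span of the tensors $\eta\otimes\eta$.

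(a) Put $G(v_1,\dots,v_j)=|v_1\wedge\dots\wedge v_j|^2\,q({\rm lin}\{v_1,\dots,v_j\})$, with the value zero for dependent vectors. If one argument varies in a plane and the others are fixed, all of them stay in some $U'$. There $G$ is a quadratic form in their cross product. Thus $G$, as a function of one argument, is a quadratic form on every plane, and hence on $U$, by the parallelogram law. It follows that $G$ is a homogeneous polynomial of degree $2j$. It is unchanged if a multiple of one argument is added to another, so it is invariant under ${\rm SL}(j)$. By the first fundamental theorem of invariant theory \cite{Wey39}, such a polynomial is a polynomial in the coordinates of $v_1\wedge\dots\wedge v_j$, here a quadratic form.

(b) The $p_\eta$ form a compact set and all have the same positive mean value, so $\cP_j(U)$ is closed. Their average over $\eta$ is a positive constant. Hence a linear functional which is nonnegative on $\cP_j(U)$ and vanishes at $1$ must vanish at all $p_\eta$, and so it is zero.

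(c) For $j\in\{1,n-2\}$ all $j$-vectors are simple, and the spectral theorem applies. Otherwise put $\omega=e_1\wedge e_2+e_3\wedge e_4$ and $q(E)=\langle\vec E,\omega\wedge e_5\wedge\dots\wedge e_{j+2}\rangle^2$. Suppose that $q\in\cP_j(U)$. Restricting to the subspaces $E'+{\rm lin}\{e_5,\dots,e_{j+2}\}$ with planes $E'\subset\R^4$, we obtain $\langle\vec E',\omega\rangle^2=\sum_i\langle\vec E',\eta_i\rangle^2$ with simple $\eta_i\in\bigwedge^2\R^4$. The simple $2$-vectors orthogonal to $\omega$ span $\omega^\perp$, so each $\eta_i$ is a multiple of $\omega$. As $\omega$ is not simple, all $\eta_i$ vanish, a contradiction.
\end{proof}

We identify the flags $(u,L)$ over $u$ with the subspaces $L\cap u^\perp$ of $u^\perp$. Let $\cQ$ be the space of all $F\in C^\infty(\cF)$ with $F(u,\cdot)\in\cQ_r(u^\perp)$ for every $u$.

\begin{lemma}
Let ${\mathcal G}\subset\cQ$ and $F\in\cQ$. Suppose that for each $u$, the function $F(u,\cdot)$ is an interior point of the closed convex cone generated by $\{G(u,\cdot):G\in{\mathcal G}\}$. Then $F$ is a finite sum $\sum f_iG_i$ with $G_i\in{\mathcal G}$ and nonnegative $f_i\in C^\infty(\Sp)$.
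\end{lemma}

\begin{proof}
At a given point $u_0$ we can write $F(u_0,\cdot)=\sum c_iG_i(u_0,\cdot)$, where all $c_i>0$ and the $G_i(u_0,\cdot)$ include a basis of $\cQ_r(u_0^\perp)$. This remains a basis at nearby points. Adjusting its coefficients, we get a representation with smooth positive coefficients near $u_0$. A partition of unity completes the proof.
\end{proof}

Every positive definite form on $u^\perp$ equals $Q_K(u)$ for some ellipsoid $K$. Hence, if ${\mathcal G}$ is the set of all $\Delta_K$ with smooth $K$, the cone in Lemma 6 is $\cP_r(u^\perp)$. By Lemma 5(b), there is a constant $c_0>0$ such that
\begin{equation}\label{unit}
F\in\cQ,\ \|F\|_\infty\le c_0\quad\Longrightarrow\quad 1+F=\sum f_i\Delta_{K_i}\ \mbox{ with } f_i\ge0 .
\end{equation}

Next we introduce the valuations from which our approximations will be built. Let $W$ be a subspace of dimension $k+1$, and let $S_W(K,\cdot)$ be the surface area measure, in $W$, of the projection of $K$ to $W$. For $g\in C(\Sp\cap W)$ put
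$$\varphi_{W,g}(K)=k\int_{\Sp\cap W}g\,\D S_W(K,\cdot).$$
Then $\varphi_{W,g}\in\Val_k$ and $\|\varphi_{W,g}\|\le C_k\|g\|_\infty$. If $g$ is the support function of a body $M\subset W$, then $\varphi_{W,g}$ is a positive multiple of $V(\cdot\,[k],M,I_1,\dots,I_{n-k-1})$, where the $I_i$ are segments spanning $W^\perp$. The closed span of the $\varphi_{W,g}$ is therefore invariant under ${\rm GL}(n)$, and it contains nonzero even and odd valuations. By Alesker's irreducibility theorem \cite{Ale01}, the even part and the odd part of $\Val_k$ have no nontrivial closed invariant subspaces. Thus {\em the valuations $\varphi_{W,g}$ with smooth $g$ span a dense subspace of} $\Val_k$.

The symmetry of the mixed volume in $W$ gives
\begin{equation}\label{sym}
\varphi_{W,g}(f,h[r])=k\int_{\Sp\cap W}f\,D(Q_g,Q_h[r])\,\D\cH^k ,
\end{equation}
with the forms restricted to $W\cap u^\perp$. For smooth $f$ and $h$ this holds for every continuous $g$, if $Q_g$ is understood as a distribution. For a unit vector $\nu\in W\cap u^\perp$ we have
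\begin{equation}\label{rk}
k\,D(\nu\otimes\nu,Q_h[r])=\Delta_h(u,W\cap\nu^\perp).
\end{equation}
We apply these formulas in two situations.

First let $g$ be piecewise linear. Then $Q_g=\sum_C w_C\,\nu_C\otimes\nu_C\,\cH^r|_{C\cap\Sp}$, where $C$ runs through the walls between the cones of linearity, $\nu_C$ is a unit normal of $C$ in $W$, and $w_C$ is the jump of the normal derivative. The jumps of $\nabla g$ around a $(k-1)$-dimensional cone add up to zero, so the weights $w_C$ are balanced. By (\ref{sym}) and (\ref{rk}), $\sum w_C[C]$ represents $\varphi_{W,g}$.

Second, let $G_W$ be the manifold of $k$-dimensional subspaces of $W$, with invariant probability measure $m_W$. Let $\nu_L\in W$ be a unit normal of $L\in G_W$. For $a\in C^\infty(\Sp\times G_W)$ and $f\in C^\infty(\Sp\cap W)$, we call $(W,a,f)$ {\em admissible} if
\begin{equation}\label{adm}
Q_f\,\cH^k=\int_{G_W}a(\cdot,L)\,\nu_L\otimes\nu_L\,\cH^r|_{L\cap\Sp}\;\D m_W(L)
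\end{equation}
as measures on $\Sp\cap W$. In this case (\ref{sym}) and (\ref{rk}) show that
$$\mu_a=\int_{G_W}a(\cdot,L)\,[L]\,\D m_W(L)$$
represents $\varphi_{W,f}$. Condition (\ref{adm}) says that $Q_f(u)$ is a fixed positive multiple of the mean of $a(u,W\cap\nu^\perp)\,\nu\otimes\nu$ over the unit vectors $\nu\in W\cap u^\perp$. Given $f$, exactly one quadratic form in $\nu$ satisfies this condition, and it depends smoothly on $u$. Extending it smoothly to $\Sp\times G_W$, we see that every $f$ belongs to an admissible triple. In particular, the valuations that have a representing measure are dense in $\Val_k$.

\begin{lemma}
For each $F\in\cQ$ there is a unique continuous linear functional $\Lambda_F$ on $\Val_k$ such that $\Lambda_F(\varphi)=\int F\,\D\mu$ whenever $\mu$ represents $\varphi$. It depends linearly on $F$, and $\Lambda_{f\Delta_h}(\varphi)=\varphi(f,h[r])$. If $\Lambda_F(\varphi)\ge0$ for all strictly positive $F\in\cQ$, then $\varphi$ is represented by a nonnegative measure.
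\end{lemma}

\begin{proof}
By (\ref{unit}), and since $1=\Delta_{B^n}$, each $F\in\cQ$ is a finite sum $\sum f_i\Delta_{h_i}$. The functional $\varphi\mapsto\sum\varphi(f_i,h_i[r])$ has the required property. Uniqueness, and with it linearity in $F$, follows from the density just noted.

Under the last assumption we have $|\Lambda_F(\varphi)|\le\Lambda_1(\varphi)\|F\|_\infty$. A norm preserving extension of $F\mapsto\Lambda_F(\varphi)$ to $C(\cF)$ is a measure whose total variation equals its total mass. It is nonnegative and represents $\varphi$.
\end{proof}

If $\varphi$ is merely increasing, (\ref{unit}) gives $|\Lambda_F(\varphi)|\le c_0^{-1}\varphi(B^n)\|F\|_\infty$. The same extension then represents $\varphi$ by a signed measure, as stated in Section 2.

The last lemma of this section provides test valuations for condition (c).

\begin{lemma}
Let $1\le j\le n-2$ and $u_0\in\Sp$, and let $q\in\cQ_j(u_0^\perp)$ be strictly positive. There are smooth bodies $M_i$ and real numbers $c_i$ such that the function
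$$G(u,E)=\sum_i c_i\det(Q_{M_i}(u)|E),\qquad E\subset u^\perp,\ \dim E=j,$$
is nonnegative and satisfies $G(u_0,\cdot)=q$. Whenever a function $G$ of this form is nonnegative, the valuation $K\mapsto\sum_ic_iV(K[n-j],M_i[j])$ is increasing.
\end{lemma}

\begin{proof}
Choose $\eps>0$ with $q\ge\eps^j$. The functions $\dt_A$ with positive definite $A$ span $\cQ_j(u_0^\perp)$. So there is a function $G_0$ of the given form, built from ellipsoids, with $G_0(u_0,\cdot)=q-\eps^j$. We have $G_0>-\eps^j$ over a neighborhood of $u_0$.

With $t=\langle u,u_0\rangle$, the function $h=5+3t^2+t^3$ on $\Sp$ satisfies
$$Q_h(u)(\xi,\xi)=(1-t)(5+5t+2t^2)|\xi|^2+6(1+t)\langle\xi,u_0\rangle^2 .$$
This form vanishes at $u_0$ and is positive definite elsewhere. Let $M$ be the smooth body with support function $\eps+Rh$. For large $R$, the function $G=G_0+\det(Q_M|E)$ has the required properties.

The derivative of the valuation at a smooth body $K$ in direction $f$ is
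$$\frac{n-j}{n}\int_\Sp f\sum_ic_iD(Q_{M_i}[j],Q_K[n-1-j])\,\D\cH^{n-1}.$$
By (\ref{md}), the sum is a nonnegative combination of values of $G$.
\end{proof}

\section{Proof of the characterization theorem}

A nonnegative measure representing $\varphi$ has total mass $\varphi(B^n)$. Hence (a) implies (b), by weak compactness.

Suppose that $\mu\ge0$ represents $\varphi$ and that $\sum c_i{\rm vol}(\cdot+M_i)$ is increasing. Differentiating the latter at ellipsoids, we find that $\sum c_i\det(A+Q_{M_i}(u))\ge0$ for all $u$ and all positive definite $A$. Let $(u,L)\in\cF$. We add to $A$ the $t$-fold of the orthogonal projection to $L^\perp$, divide by $t^{n-k}$ and let $t\to\infty$. This shows that $\sum c_i\Delta_{K+M_i}\ge0$ for all smooth $K$. The derivative of $\sum c_i\varphi(\cdot+M_i)$ at $K$ in a direction $f\ge0$ is $k\int f\sum c_i\Delta_{K+M_i}\,\D\mu\ge0$. Thus (b) implies (c).

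Suppose that (c) holds, and let $G=\sum c_i\Delta_{M_i}$ be nonnegative. Choose distinct $t_0,\dots,t_n>0$ and real $s_0,\dots,s_n$ such that, for $0\le p\le n$, the sum $\sum_ls_lt_l^p$ equals $1$ if $p=r$ and $0$ otherwise. Then
\begin{eqnarray*}
\sum_{i,l}c_is_l\,{\rm vol}(K+t_lM_i)&=&\binom nr\sum_ic_iV(K[n-r],M_i[r]),\\
\sum_{i,l}c_is_l\,\varphi(K+t_lM_i)&=&k\sum_ic_i\varphi(K,M_i[r]).
\end{eqnarray*}
The first function is increasing by Lemma 8, hence so is the second. Therefore $\Lambda_{fG}(\varphi)\ge0$ for all smooth $f\ge0$. By Lemmas 8 and 6, every strictly positive $F\in\cQ$ is a sum of such products $fG$. Now Lemma 7 gives (b).

Suppose that $k\in\{2,n-1\}$ and that $\varphi$ is increasing. By Lemmas 5(c) and 6, every strictly positive $F\in\cQ$ is a sum of products $f\Delta_K$ with $f\ge0$. So $\Lambda_F(\varphi)\ge0$, and Lemma 7 again gives (b).

It remains to prove that (b) implies (a). We work with functions that are allowed to bend along finitely many hyperplanes. Let $d_L(x)$ be the distance of $x$ from the subspace $L$. A {\em folded function} on a $(k+1)$-dimensional subspace $W$ is a function
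$$g=f+\frac12\sum_{L\in{\mathcal L}}a_L\,d_L ,$$
where ${\mathcal L}\subset G_W$ is finite, $f\in C^2(\Sp\cap W)$, and the functions $a_L\in C^2(\Sp)$ are extended with homogeneity {\em zero}. We call $a_L$ the {\em fold} along $L$, and we put $a_L=0$ for $L\notin{\mathcal L}$. On $L$, the fold is the jump of the normal derivative of $g$; it will be convenient that it is defined on all of $\Sp$. We say that $g$ is {\em convex between its folds} if $Q_g\ge0$ outside the subspaces in ${\mathcal L}$. The folds may have either sign.

The proof of the next lemma adapts Richberg's gluing method \cite{Ric68}.

\begin{lemma}
Let $g_1,\dots,g_N$ be folded functions on subspaces $W_1,\dots,W_N$, each convex between its folds. Suppose that for every $L\in G(n,k)$, the sum of their folds along $L$ is nonnegative on $\Sp\cap L$. Then $\sum_i\varphi_{W_i,g_i}$ is a limit of fan valuations.
\end{lemma}

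\begin{proof}
Consider one of the functions, $g$ on $W$. We claim that on $\Sp\cap W$ it is a uniform limit of piecewise linear functions $\tilde g$ with the following property:
\begin{equation}\label{loc}
\tilde g-\frac12\sum_{L\ni u}a_L(u)\,d_L\quad\mbox{is convex near $u$, for each } u\in\Sp\cap W.
\end{equation}
Let $\eps>0$ and $g'=g+\eps\big(|\cdot|+\sum_{L\in{\mathcal L}}d_L\big)$. For $v\in\Sp\cap W$ put
$$\ell_v=\frac12\sum_{L\in{\mathcal L},\,L\ni v}\big(a_L(v)+\eps\big)\,d_L .$$
Choose a small open cap $U_v\subset\Sp\cap W$ with center $v$ which meets only those $L\in{\mathcal L}$ that contain $v$, and on which $|a_L-a_L(v)|<\eps$ for all $L$. On the cone over $U_v$, the function $g'-\ell_v-\eps|\cdot|$ has nonnegative folds and is convex between them. Hence it is convex there.

Let $U_v''\subset U_v'\subset U_v$ be concentric open caps with distinct radii. Choose a smooth function $0\le\chi_v\le1$ which is $0$ on $U_v''$ and $1$ outside $U_v'$. We keep finitely many points $v$ for which the $U_v''$ cover $\Sp\cap W$. For small $t>0$, each function $g'-\ell_v-t\chi_v$ is convex on the cone over $U_v$. So there is a maximum $p_v$ of finitely many linear functions with
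$$|p_v+\ell_v-(g'-t\chi_v)|<t/3\quad\mbox{on the closure of } U_v' .$$
Define $\tilde g(u)=\max\{p_v(u)+\ell_v(u):U_v'\ni u\}$. Then $|\tilde g-g'|<t/3$, whereas $p_v+\ell_v<g'-2t/3$ on the boundary of $U_v'$. Near a given point $u$, the function $\tilde g$ is therefore the maximum of the $p_v+\ell_v$ over the fixed set of those $v$ with $u\in U_v'$. In particular, $\tilde g$ is continuous and piecewise linear. For such $v$, each $L\in{\mathcal L}$ through $u$ contains $v$ and satisfies $a_L(v)+\eps\ge a_L(u)$. So each of these functions $p_v+\ell_v$ has property (\ref{loc}) at $u$, and so does their maximum. As $\eps$ and $t$ can be taken arbitrarily small, the claim follows.

By (\ref{loc}), the weights of the fan of $\tilde g$ are nonnegative outside the subspaces in ${\mathcal L}$. At almost every point $u$ of $\Sp\cap L$ the weight is at least $a_L(u)$, where it counts as zero if $u$ lies on no wall. Now approximate each $g_i$ in this way and add the resulting balanced fans, after a common subdivision. By assumption, the sum has nonnegative weights. Thus $\sum_i\varphi_{W_i,\tilde g_i}$ is a fan valuation, and it is arbitrarily close to $\sum_i\varphi_{W_i,g_i}$.
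\end{proof}

In Lemma 9, a negative fold has to be compensated on the same subspace. The next lemma allows us to compensate it on a nearby one. We measure distance in $G(n,k)$ by the largest principal angle.

\begin{lemma}
Let $L,L'\in G(n,k)$ be distinct, at distance at most $\delta\le1$, and let $a\in C^2(\Sp)$. There are at most $k$ folded functions, each convex between its folds, whose folds add up to $-a$ along $L$, to $a$ along $L'$, and to zero along all other subspaces. Their supremum norms are at most $C_n\sqrt\delta\,\|a\|_{C^2}$.
\end{lemma}

\begin{proof}
Replace the principal vectors of $L$ by those of $L'$, one at a time. This joins $L$ to $L'$ by at most $k$ steps, each of which takes place in a subspace of dimension $k+1$ and has angle at most $\delta$. The intermediate folds will cancel. So we may assume that $L,L'\subset W$, with unit normals satisfying $|\nu-\nu'|\le\delta$, and that $\|a\|_{C^2}=1$.

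Put $w=d_{L'}-d_L$ and $g_0=\frac12aw$. On $\Sp\cap W$ we have $|w|\le\delta$. At a point $u\notin L\cup L'$,
$$Q_{g_0}(\xi,\xi)=\tfrac12w\,\nabla^2a(\xi,\xi)+\langle\nabla a,\xi\rangle\langle\nabla w,\xi\rangle .$$
If $|\langle u,\nu\rangle|>\delta$, then $\langle u,\nu\rangle$ and $\langle u,\nu'\rangle$ have the same sign. So $|\nabla w|\le\delta$, and $Q_{g_0}(\xi,\xi)\ge-C\delta|\xi|^2$. If $|\langle u,\nu\rangle|\le\delta$, we still have $|\langle\nabla w,\xi\rangle|\le2|\langle\xi,\nu\rangle|+\delta|\xi|$, and hence
$$Q_{g_0}(\xi,\xi)\ge-C\big(\delta^{1/2}|\xi|^2+\delta^{-1/2}\langle\xi,\nu\rangle^2\big).$$
Here $C$ depends only on $n$. To compensate for the last term we use a thin ellipsoid, the $L_2$ sum of a segment and a small ball. Its support function $e(x)=(\langle x,\nu\rangle^2+\delta^2|x|^2)^{1/2}$ satisfies
\begin{equation}\label{ell}
Q_e(u)(\xi,\xi)=\frac{\delta^2}{e(u)^3}\langle\xi,\nu\rangle^2+\frac{\delta^2}{e(u)}|\xi|^2 .
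\end{equation}
For $|\langle u,\nu\rangle|\le\delta$ this is at least $\langle\xi,\nu\rangle^2/(3\delta)$. Therefore $g=g_0+3C\sqrt\delta\,(e+|\cdot|)$ has the required properties.
\end{proof}

The group ${\rm SO}(n)$ acts transitively on $\cF$, with invariant measure $\int[L]\,\D L$. For a signed measure $\sigma$ on $\cF$, the measure $\theta*\sigma$ therefore has a density of the form $x\mapsto\int\Theta(x,y)\,\D\sigma(y)$. The kernel $\Theta$ is smooth, and it is positive if $\theta$ is. Let ${\mathcal N}$ be the linear span of the measures $\mu_a$ of all admissible triples.

\begin{lemma}
If $\mu$ represents a valuation $\varphi\in\Val_k$, then the density of $\theta*\mu$ is a uniform limit of densities of measures $\theta*\sigma$ with $\sigma\in{\mathcal N}$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a signed measure on $\cF$ which annihilates all the latter densities. Then $F(y)=\int\Theta(x,y)\,\D\lambda(x)$ is smooth, and $\int F\,\D\sigma=0$ for $\sigma\in{\mathcal N}$. By the Hahn--Banach theorem, it suffices to show that $\int F\,\D\mu=0$.

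Fix $W$. For $u\in\Sp\cap W$, consider $F(u,W\cap\nu^\perp)$ as a function of the unit vector $\nu\in W\cap u^\perp$, and subtract from it its $L^2$ projection to the quadratic forms. Call the difference $a(u,W\cap\nu^\perp)$, and extend $a$ smoothly to $\Sp\times G_W$. The triple $(W,a,0)$ is admissible, so
$$0=\int F\,\D\mu_a=\int_{G_W}\int_{\Sp\cap L}a(u,L)^2\,\D\cH^r(u)\,\D m_W(L).$$
Thus $F(u,W\cap\nu^\perp)$ is a quadratic form in $\nu$. By Lemma 5(a), $F\in\cQ$.

For every admissible triple we now have $\Lambda_F(\varphi_{W,f})=\int F\,\D\mu_a=0$. These valuations span a dense subspace, hence $\Lambda_F=0$. Therefore $\int F\,\D\mu=\Lambda_F(\varphi)=0$.
\end{proof}

We can now complete the proof of Theorem 2. Let $\varphi\not=0$ be represented by $\mu\ge0$. Choose a strictly positive $\theta$ for which $\theta*\varphi$ is close to $\varphi$. The density of $\theta*\mu$ is strictly positive. By Lemma 11, it is uniformly approximated by the densities of measures $\theta*\sigma$, where $\sigma=\sum_{i=1}^N\mu_{a_i}$ with admissible triples $(W_i,a_i,f_i)$. We may assume that these densities are strictly positive, too. The measure $\theta*\sigma$ represents
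$$\psi=\theta*\sum_{i=1}^N\varphi_{W_i,f_i}.$$
These valuations $\psi$ are increasing and approximate $\theta*\varphi$ at smooth bodies, hence in norm. So it suffices to show that a fixed such $\psi$ is a limit of fan valuations. In the following, constants $C$ may depend on $\theta$ and on the triples, but not on $\delta$.

Let $\tau$ be the invariant probability measure on ${\rm SO}(n)$, and let $m_i=m_{W_i}$. For $u\in\Sp$ and a Borel set $\Gamma\subset G(n,k)$ put
\begin{equation}\label{w}
w(u,\Gamma)=\sum_i\int_{{\rm SO}(n)}\int_{G_{W_i}}{\bf 1}_\Gamma(\rho L)\,\theta(\rho)\,a_i(\rho^{-1}u,L)\,\D m_i(L)\,\D\tau(\rho).
\end{equation}
The map $(\rho,L)\mapsto\rho L$ is a submersion which carries $\tau\otimes m_i$ to the invariant measure on $G(n,k)$. Integration over its fibers yields a continuous function $b$ on $\Sp\times G(n,k)$ with
$$w(u,\Gamma)=\int_\Gamma b(u,L)\,\D L,\qquad\theta*\sigma=\int_{G(n,k)} b(\cdot,L)\,[L]\,\D L .$$
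So $b$ is positive on $\cF$, and therefore on a neighborhood of $\cF$.

Let $\delta>0$ be small. We partition $G(n,k)$ into finitely many Borel sets $\Gamma$ of positive measure and of diameter at most $\delta$, with boundaries of measure zero. In each of them we choose a subspace $L_\Gamma$. Then
\begin{equation}\label{pos}
w(u,\Gamma)>0\quad\mbox{for all $\Gamma$ and all } u\in\Sp\cap L_\Gamma .
\end{equation}

Next we replace $\tau$ and the $m_i$ by finitely supported probability measures $\tau'$ and $m_i'$ which are weakly close to them. Let $w'$ be defined by (\ref{w}) with these measures. Since the boundaries are null sets and the integrands are equicontinuous in $u$, we can achieve that (\ref{pos}) holds for $w'$. We can also achieve that $\psi$ changes by at most $\delta$ in norm if $\tau'$ is used instead of $\tau$ in its definition. On $W_i$ we define
$$g_i=f_i+\frac12\int_{G_{W_i}}a_i(\cdot,L)\,d_L\;\D(m_i'-m_i)(L).$$
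The distributional Hessian of $\frac12a_i(\cdot,L)d_L$ is the sum of the measure $a_i(\cdot,L)\,\nu_L\otimes\nu_L\,\cH^r|_{L\cap\Sp}$ and a function $R_i(u,L)$. This function is bounded, and it is continuous at all pairs with $u\notin L$. For each $u$, the subspaces $L$ through $u$ form an $m_i$-null set. Consequently
\begin{equation}\label{conv}
\int R_i(u',L)\,\D m_i'(L)\to\int R_i(u,L)\,\D m_i(L)\quad\mbox{as $u'\to u$ and $m_i'\to m_i$ weakly.}
\end{equation}
Likewise, the right side is continuous in $u$. When we integrate with respect to $m_i$, the singular parts add up to $Q_{f_i}$, by (\ref{adm}). So the function $f_i-\frac12\int a_i(\cdot,L)d_L\,\D m_i(L)$ has the continuous Hessian $-\int R_i\,\D m_i$, and it is of class $C^2$. Thus $g_i$ is a folded function with folds $m_i'(\{L\})\,a_i(\cdot,L)$, and between the folds
$$Q_{g_i}(u)=\int R_i(u,L)\,\D(m_i'-m_i)(L).$$
By (\ref{conv}) and compactness, this tends to zero uniformly in $u$ as $m_i'\to m_i$. The same is true of $g_i-f_i$. We may therefore assume that $\|g_i-f_i\|_\infty\le\delta$ and that $g_i+\delta|\cdot|$ is convex between its folds.

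Consider now the finite family of folded functions
$$\tau'(\{\rho\})\,\theta(\rho)\,\big(g_i+\delta|\cdot|\big)\circ\rho^{-1}\quad\mbox{on }\rho W_i,\qquad\rho\in{\rm supp}\,\tau',\quad i=1,\dots,N.$$
Each is convex between its folds, and the sum of the associated valuations is within $C\delta$ of $\psi$. The $C^2$ norms of all their folds add up to at most $C$, because $\tau'$ and the $m_i'$ are probability measures. The folds along the subspaces in $\Gamma$ add up to $w'(\cdot,\Gamma)$.

For each fold $a$ in this family along a subspace $L\in\Gamma\setminus\{L_\Gamma\}$, we adjoin the functions given by Lemma 10 for $L$, $L_\Gamma$ and $a$. This changes the sum of the valuations by at most $C\sqrt\delta$. In the enlarged family, the folds add up to $w'(\cdot,\Gamma)$ along $L_\Gamma$ and to zero along all other subspaces. Since $w'$ satisfies (\ref{pos}), Lemma 9 applies. So $\psi$ is within $C\sqrt\delta$ of a limit of fan valuations. Letting $\delta\to0$ proves Theorem 2. \qed

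\begin{proof}[Proof of Corollary 3]
For $k=2$, the form in the proof of Proposition 1 is $\Phi(f,g)=\int f(g+g'')\,\D\mu$. Here primes denote derivatives along the great circle with direction $\xi$. For $X=f\nabla g-g\nabla f$ we have $\langle\nabla_\xi X,\xi\rangle=fg''-gf''$. These fields include all spherical gradients. Their span therefore contains the fields $f\nabla g=\frac12(X+\nabla(fg))$, and hence all smooth tangent fields. So $\Phi$ is symmetric if and only if $\mu$ is stationary, and in that case $\Phi(f,g)=\int(fg-f'g')\,\D\mu$.

The assertions now follow from Theorem 2 and the first part of the proof of Proposition 1. For nets, the formula extends from smooth to arbitrary convex bodies. Indeed, along an arc the derivatives of a convergent sequence of support functions converge boundedly almost everywhere.
\end{proof}

\section{Proof of Theorem 4}

Let $C_1,\dots,C_{n-k}$ be smooth. The valuation (\ref{mv}) satisfies
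\begin{equation}\label{mvf}
\varphi(f,h[r])=\frac1n\int_\Sp f\,D(Q_h[r],Q_{C_1},\dots,Q_{C_{n-k}})\,\D\cH^{n-1}.
\end{equation}
By taking square roots, we can write each $Q_{C_i}(u)$ as a sum of forms $v\otimes v$ which depend continuously on $u$. The number $D(A[r],v_1\otimes v_1,\dots,v_{n-k}\otimes v_{n-k})$ is a positive constant times $|v_1\wedge\dots\wedge v_{n-k}|^2\,\dt_A(E)$, where $E$ is the orthogonal complement of the $v_i$ in $u^\perp$. Hence $\varphi$ is represented by a nonnegative measure. This proves ${\mathcal V}_k\subset{\mathcal T}_k$, and the inclusion ${\mathcal T}_k\subset{\mathcal I}_k$ is clear. For $k=n-1$ the three cones coincide by \cite{McM90}, and ${\mathcal T}_2={\mathcal I}_2$ by Theorem 2.

\vspace{3mm}

\noindent{\em The second inclusion is strict for $3\le k\le n-2$.} Put $j=n-k$, so that $2\le j\le n-3$, and fix $u_0\in\Sp$. By Lemma 5(b) and (c), there is a strictly positive $q'\in\cQ_j(u_0^\perp)$ outside $\cP_j(u_0^\perp)$. Lemma 8 yields bodies $M_l'$ and numbers $c_l'$ for $q'$, and an increasing valuation $\varphi=\sum_lc_l'V(\cdot\,[k],M_l'[j])$.

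We separate $q'$ from $\cP_j(u_0^\perp)$ by a linear functional. It can be written as $p\mapsto\sum_s\lambda_sp(E_s)$ with finitely many subspaces $E_s$, and it is nonnegative on $\cP_j(u_0^\perp)$ and negative at $q'$. Let $B_s$ be the orthogonal projection to $E_s^\perp$, with complements taken in $u_0^\perp$, and let $q=\sum_s\lambda_s\dt_{B_s}\in\cQ_r(u_0^\perp)$. We have $\dt_{B_s}(E)=p_\eta(E_s)$, where $\eta$ spans $E^\perp$. Therefore $q\ge0$. By (\ref{md}), there is a linear functional $\ell$ on $\cQ_r(u_0^\perp)$ with
$$\ell(\dt_A)=\binom{n-1}{r}\sum_lc_l'\,D(A[r],Q_{M_l'}(u_0)[j]),$$
and $\ell(\dt_{B_s})=q'(E_s)$. Thus $\ell(q+\eps)<0$ for small $\eps>0$.

Lemma 8 gives a function $G=\sum c_i\Delta_{M_i}\ge0$ with $G(u_0,\cdot)=q+\eps$. By (\ref{mvf}),
$$\Lambda_{fG}(\varphi)=\frac1n\int_\Sp f\sum_{i,l}c_ic_l'\,D(Q_{M_i}[r],Q_{M_l'}[j])\,\D\cH^{n-1}.$$
The double sum is continuous and is negative at $u_0$. So $\Lambda_{fG}(\varphi)<0$ for some $f\ge0$, and $\varphi$ has no nonnegative representing measure.

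\vspace{3mm}

\noindent{\em The first inclusion is strict for $2\le k\le n-2$.} Following the idea of \cite{BH17}, we look for an extreme ray which violates the Aleksandrov--Fenchel inequality. A geodesic net in $\R^4={\mathbb C}^2$ in the shape of the Petersen graph provides one. Let $\zeta=\exp(2\pi{\rm i}/5)$ and $0<\eps<1$, and put
$$x_l=(\zeta^l,\eps\zeta^{2l}),\qquad y_l=(\eps\zeta^l,\zeta^{2l}),\qquad l\in{\mathbb Z}/5{\mathbb Z}.$$
Consider the fifteen cones spanned by the pairs $\{x_l,x_{l+1}\}$, $\{y_l,y_{l+2}\}$ and $\{x_l,y_l\}$. The first five lie in $\{|z_2|\le\eps|z_1|\}$, and their union projects bijectively to the first coordinate. The same holds for the next five, with the coordinates interchanged. On each of the last five, $\arg z_1$ and $\arg z_2$ are constant. Hence the cones meet only in common faces and form a fan $\Sigma$.

With $s=\sqrt5\,\eps/(1-\eps^2)$ and $\lambda=2\cos(2\pi/5)+s\eps$, a direct computation gives
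$$x_{l-1}+x_{l+1}+s\,y_l=\lambda x_l,\qquad y_{l-2}+y_{l+2}+s\,x_l=\lambda y_l .$$
We give the cone spanned by $\{v,v'\}$ the weight $|v\wedge v'|$ in the first ten cases, and $s|v\wedge v'|$ in the last five. Projecting the two relations to $x_l^\perp$ and $y_l^\perp$ shows that $\Sigma$ is balanced. Let $\varphi_\Sigma$ be its valuation.

As $\eps\to0$, the representing measures converge weakly, and $\varphi_\Sigma$ tends to a positive multiple of the sum of the areas of the projections to the two coordinate planes. For the unit discs $K$ and $K'$ of these planes, the limit violates the inequality
\begin{equation}\label{af}
\varphi(K,K')^2\ge\varphi(K,K)\,\varphi(K',K').
\end{equation}
We fix $\eps$ so small that $\varphi_\Sigma$ violates it, too.

We claim that $\varphi_\Sigma$ spans an extreme ray of ${\mathcal I}_2$. Let $\varphi_\Sigma=\varphi_1+\varphi_2$ with $\varphi_1,\varphi_2\in{\mathcal I}_2$. By Corollary 3, the summands are represented by stationary varifolds $\mu_1,\mu_2$. Let $T_i$ be the image of $\xi\otimes\xi\,\mu_i$ under $(u,\xi)\mapsto u$. This is a measure on $\Sp$ with positive semidefinite values. By Lemma 7, $T_1+T_2=\sum_ew_e\,\xi_e\otimes\xi_e\,\cH^1|_e$, where $\xi_e$ is the unit tangent of the arc $e$. Hence $T_1=\sum_ew_e'\,\xi_e\otimes\xi_e\,\cH^1|_e$ with functions $0\le w_e'\le w_e$. Stationarity means that $\sum_e\int_ew_e'\,\langle X,\xi_e\rangle'=0$ for all $X$. So each $w_e'$ is constant, and these constants are balanced. At every vertex, three arcs with distinct directions meet, and this determines the ratios of their weights. As the graph is connected, $\varphi_1$ is a multiple of $\varphi_\Sigma$.

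Let ${\mathcal A}$ be the compact set of those $\varphi\in{\mathcal I}_2$ on $\R^4$ which satisfy $\varphi(B^4)=1$ and (\ref{af}) for all $K,K'$. By D. P. Milman's converse to the Krein--Milman theorem, every extreme point of the closed convex hull of ${\mathcal A}$ belongs to ${\mathcal A}$. Therefore $\varphi_\Sigma$ is not in the closed convex cone generated by ${\mathcal A}$.

Finally, let $2\le k\le n-2$. For $\varphi\in\Val_k$ and convex bodies $K\subset\R^4\subset\Rn$ put
$$(P\varphi)(K)=\varphi(K,K,[-e_5,e_5],\dots,[-e_{k+2},e_{k+2}]).$$
The map $P$ is linear and continuous. By the Aleksandrov--Fenchel inequality, it sends each mixed volume (\ref{mv}) to a nonnegative multiple of an element of ${\mathcal A}$.

Now let $\varphi$ be the valuation of the balanced $k$-fan with the cones $C+{\rm lin}\{e_5,\dots,e_{k+2}\}$, $C\in\Sigma$, and the weights of $\Sigma$. To insert one of the segments $[-\nu,\nu]$, we approximate it by the ellipsoids in (\ref{ell}). As $\delta\to0$, the second term in (\ref{ell}) tends to zero uniformly. The factor $\delta^2/e^3$, as a function of $\langle u,\nu\rangle$, tends to twice the Dirac measure at $0$. By the polarized form of (\ref{rep}) and the identity $D(\nu\otimes\nu,A[r-1])=\frac1r\det(A|\nu^\perp)$, the result is a positive multiple of the valuation of the fan with the factor $\R\nu$ removed. Repeating this, we find that $P\varphi$ is a positive multiple of $\varphi_\Sigma$. Thus $\varphi$ belongs to ${\mathcal T}_k$ but not to ${\mathcal V}_k$. \qed

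\end{document}
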